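\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\wt{\operatorname{wt}}
\newcommand\rmd{\mathrm d}
\newcommand\rmi{\mathrm i}
\newcommand\rme{\mathrm e}

\title{Integrability of Hamiltonian systems with homogeneous potentials of
degree $-2$. The classification in three degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For homogeneous potentials of degree $-2$, the variational equations along
Darboux points give no obstruction to integrability, whatever their order.
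We solve the integrability problem in the first non-trivial dimension by
looking at the poles of the potential instead. We find all real rational
potentials of degree $-2$ on $\R^3$ which are Liouville integrable with first
integrals polynomial in the momenta, of arbitrary degree. Equivalently, we
find all such integrable even rational potentials on the round two-sphere.
They are the separable potentials, the Calogero--Moser potentials of types
$A_3$, $B_3$, $H_3$, and two explicit families with a quartic integral (see
Theorem~\ref{thm:main}).
\end{abstract}

\noindent\textbf{key words}: Hamiltonian systems; integrability; homogeneous
potentials; polynomial first integrals.

\section{Introduction}

We are interested in the integrability of natural Hamiltonians
\begin{equation}\label{eq:ham}
 \cH=\tfrac12|p|^2+V(q),
\end{equation}
where $V$ is homogeneous of degree $-2$. For most other degrees there is a
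powerful method. A proper Darboux point, that is, a solution $d\ne0$ of
$V'(d)=\gamma d$ with $\gamma\neq0$, generates a straight line solution. If
the system is integrable, the variational equations $\mathrm{VE}_p$ along this
solution have virtually Abelian Galois groups \cite{MRS}. This criterion has
led to several classifications in two degrees of freedom, see e.g.\
\cite{MP,Combot}. In degree $-2$ it fails completely.

\begin{theorem}[Duval--Maciejewski \cite{DM}]\label{thm:DM}
If $V$ is homogeneous of degree $-2$, then all the $\mathrm{VE}_p$ along a
proper Darboux point have virtually Abelian Galois groups.
\end{theorem}

In the plane nothing is lost, because every potential of degree $-2$ is
integrable. The problem starts with three degrees of freedom. Put $r=|q|$,
$x=q/r$ and $M=q\times p$. Then $\cH=\frac12p_r^2+H/r^2$, where
\[
 H=\tfrac12M\cdot M+V(x)
\]
describes a particle on the unit sphere. Restriction to the sphere identifies
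rational potentials of degree $-2$ with even rational functions of $x$, and we
write all potentials in this way. We call $V$ \emph{integrable} if $H$ has a
first integral which is polynomial in the momenta, has rational coefficients,
and is not a polynomial in $H$. By Proposition~\ref{pro:red}, this holds iff
\eqref{eq:ham} has three independent commuting integrals, polynomial in $p$
and rational in $q$. No bound on the degree is imposed. Our main result is as
follows.

\begin{theorem}\label{thm:main}
A real rational potential of degree $-2$ on $\R^3$ is integrable if and only
if, up to a rotation and an additive constant on the sphere, it belongs to one
of the following families.
\begin{enumerate}
\item[\rm I.] $V=f(x_3^2)+g(x_1,x_2)$, where $f$ and $g$ are rational and $g$
is homogeneous of degree $-2$.
\item[\rm II.] $V=V_\alpha:=\dfrac{\alpha(u)-\alpha(v)}{u-v}$, where $\alpha$
is rational and $u,v$ are the roots $\lambda$ of
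$\sum x_i^2/(\lambda-a_i)=0$, with distinct real $a_1,a_2,a_3$.
\item[\rm III.] $V=\sum_\beta g_\beta/(\beta\cdot x)^2$, where $\beta$ runs
over the unit roots of a reflection group of type $A_3$, $B_3$ or $H_3$, and
$g_\beta$ is invariant under this group.
\item[\rm IV.] With $T=4x_1^2x_2^2+x_3^2$,
\[
 V=g_1T+g_2\frac{T}{x_3^6}
 +g_3\Big(\frac1{(x_1-x_2)^2}+\frac1{(x_1+x_2)^2}\Big)
 +\sum_{i=1}^3\frac{c_i}{x_i^2},
\]
where either $c_1=c_2$, or $g_3=g_1g_2=0$.
\item[\rm V.] $\displaystyle V=g\Big(\frac{x_1^2}{x_3^6}
 +\frac{x_2^2}{4x_3^4}\Big)+\sum_{i=1}^3\frac{c_i}{x_i^2}$.
\end{enumerate}
\end{theorem}

Families I and II separate in spherical and sphero-conical coordinates.
Family III consists of the Calogero--Moser potentials. Families IV and V have
an integral of degree four. In particular, \emph{an integrable potential
without poles on the real sphere has an additional integral of degree at most
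two}. The theorem also shows how much Theorem~\ref{thm:DM} hides: a potential
such as $(x_1x_2x_3)^{-2}$ passes every variational test at its Darboux
points, and it is not integrable.

Earlier work on this problem, as far as we know, either fixes the degree of
the integral or treats particular potentials. The first approach is reviewed
in \cite{Hiet}. It has produced Yehia's large families of systems with a
quartic integral \cite{Yehia1,Yehia2}. Families IV and V resemble
Inozemtsev's systems \cite{Ino} and may well be specialisations of Yehia's, so
we claim no priority for them. What is new is that the list is complete. For
a numerical study of potentials with Platonic symmetry, see \cite{Rastelli}.

The closest result in spirit is the classification of polynomially integrable
billiards on the sphere \cite{Bolotin,BM,Glutsyuk}, since at high energy a
pole acts as a reflecting wall. We do not use that classification, but we
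borrow from \cite{AT} the characterisation of conics by the Joachimsthal
integral. The passage to leading terms and the use of complex periods follow
ideas of Ziglin \cite{Ziglin}. One step relies on a theorem of Combot
\cite{Combot}, recalled in Section~\ref{ssec:iso}. Complex potentials, and
integrals which are not polynomial in the momenta, are not considered here.

Section~\ref{sec:gen} contains general facts about polynomial integrals. In
Section~\ref{sec:suff} we check that the five families are integrable.
Section~\ref{sec:poles} describes the restrictions imposed by each kind of
pole, and Section~\ref{sec:proof} combines them. Two elementary calculations
are left to the Appendix.

\section{General structure of polynomial first integrals}\label{sec:gen}

\subsection{Reduction to the sphere}

\begin{proposition}\label{pro:red}
$V$ is integrable iff $\cH$ has three independent commuting integrals,
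polynomial in $p$ and rational in $q$.
\end{proposition}

\begin{proof}
Let $F$ be an additional integral of $H$, normalised as in
Section~\ref{ssec:lead}. Averaging over the antipodal map preserves its
leading term and makes it rational in $q$. Then $\cH,H,F$ are the required
integrals.

Conversely, assume that $V$ is not integrable. The integrals of $\cH$ of
bounded degree form a finite-dimensional space, graded by dilations. A
homogeneous integral has the form $r^{-m}f$, where $f$ is a polynomial in
$\rho=rp_r$ whose coefficients are functions on the phase space of $H$. It
satisfies
\[
 (\rho^2+2H)f_\rho-m\rho f+\{f,H\}=0,
\]
so $\deg_\rho f=m$. Put $\eta=\sqrt{2H}$ and $\rho=\eta\tan\psi$. Then
\[
 r^{-m}f=\cH^{m/2}\sum_{|l|\le m}c_l\rme^{\rmi l\psi},\qquad
 \{c_l,H\}=-\rmi l\eta\,c_l,
\]
where the $c_l$ are polynomial in $\eta^{\pm1}$ and in the momenta on the
sphere. The substitution $\eta\mapsto-\eta$ turns $c_l$ into a solution with
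index $-l$. A product of such solutions whose indices add up to zero is an
integral of $H$, hence a function of $\eta$. Therefore all integrals of $\cH$
depend algebraically on $\cH$, $H$ and at most one function
$C=c_l\rme^{\rmi l\psi}$ with $l\ne0$. Since $\{C,H\}\neq0$, three independent
integrals cannot commute.
\end{proof}

\subsection{The leading term}\label{ssec:lead}

We work on the complex sphere $X=\{x\in\C^3: x\cdot x=1\}$ and put
$\mu=M\cdot M$. Time is denoted by $\tau$. Let $F$ be an additional integral.
Passing to its real or imaginary part, then to its even part or to the square
of its odd part, we may assume that $F$ is real and even in the momenta. Its
part of highest degree $N$ is an integral of the geodesic flow, hence a form
$P(M)$ of degree $N$ \cite{Thompson}. After subtracting a polynomial in $H$,
we may assume that $P$ is not a multiple of $\mu^{N/2}$. We keep these
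notations throughout.

We say that $P$ is of \emph{quadratic type} if $P\in\C[Q,\mu]$ for some
quadratic form $Q$.

\begin{lemma}\label{lem:pencil}
Let $P\in\C[f,\mu]$, where $f$ is either
{\rm(a)} a quadratic form, or
{\rm(b)} a quartic form, not a square, in the two components of $M$
orthogonal to a unit vector $e$.
Then the pencil spanned by $f$ and $\mu^{\deg f/2}$ is determined by $P$. In
particular {\rm(a)} and {\rm(b)} exclude each other. In case {\rm(b)}, $P$
determines $\pm e$, and $f$ up to a factor.
\end{lemma}

\begin{proof}
It suffices to show that the generic member of the pencil is irreducible, for
then these members are the components of the generic level curves of
$P/\mu^{N/2}$. This is clear in case (a). In case (b), reducibility would give
$f=Q^2+c\mu^2$ by Bertini's theorem. Then $Q\,\partial_eQ=-c\mu\,\partial_e\mu$,
so $c=0$ and $f$ is a square.

Next, if $f+c\mu^2$ is constant in a direction $e'$, then
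$\partial_{e'}f=-2c\mu\,\partial_{e'}\mu$. A non-zero binary form is not
divisible by $\mu$, so $c=0$ and $\partial_{e'}f=0$. As $f$ is not a fourth
power, $e'$ is parallel to $e$.
\end{proof}

Since $P$ is real, in case (a) we can take $Q$ real. It defines spherical
coordinates if it has a double eigenvalue, and sphero-conical coordinates
otherwise. After reparametrising each coordinate, the metric takes the
Liouville form $\Lambda(\rmd\xi^2+\rmd t^2)$, where $\Lambda$ is the sum of a
function of $\xi$ and a function of $t$. The potentials of family I,
respectively II, written in the axes of $Q$, will be called
\emph{$Q$-separable}. For them $\Lambda V$ is also such a sum, and there is an
integral with leading term $Q$.

\subsection{Residues}

Oriented complex geodesics are parametrised by the surface $\cG=\{\mu=1\}$.
Take a loop on a geodesic which avoids the poles of $V$, and move it together
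with the geodesic. Then $R=\oint V\rmd\tau$ is locally a function on $\cG$.

\begin{lemma}\label{lem:res}
We have $\{P,R\}=0$. Thus $P$ and $R$ are functionally dependent on $\cG$.
\end{lemma}

\begin{proof}
The terms of degree $N-1$ in $\{F,H\}=0$ say that $\{P,V\}$ is a total
derivative along geodesics. The flow of $P$ preserves $\mu$ and commutes with
the geodesic flow. Hence $\{P,R\}=\oint\{P,V\}\rmd\tau=0$.
\end{proof}

\section{Integrability of the five families}\label{sec:suff}

Families I and II are classical. For family III see \cite{OP} and, for an
arbitrary finite reflection group, \cite[Ch.~6]{Etingof}; then apply
Proposition~\ref{pro:red}.

For the other two families we use central projection. Put
\[
 y_i=x_i/x_3,\qquad Y_i=y_i^2\quad(i=1,2),\qquad S=1+Y_1+Y_2=x_3^{-2}.
\]
In this section a prime means $x_3^2\,\rmd/\rmd\tau$. Then $y_1'=M_2$,
$y_2'=-M_1$, geodesics are straight lines, and the equations of motion are
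\begin{equation}\label{eq:proj}
 y''=-\nabla w-(2w+y\cdot\nabla w)\,y,\qquad w=x_3^2V.
\end{equation}

\subsection{Family IV}\label{ssec:IV}

Take the sphero-conical coordinates of $Q=M_1M_2$. They satisfy
$u+v=-2x_1x_2$ and $uv=-x_3^2$. The St\"ackel integral of $V_\alpha$ is
\begin{equation}\label{eq:k}
 K=y_1'y_2'+k,\qquad k=\frac{u\alpha(v)-v\alpha(u)}{u-v}.
\end{equation}
So for $V=V_\alpha+c_1/x_1^2+c_2/x_2^2$ equations \eqref{eq:proj} read
$y_1''=-k_{y_2}+2c_1y_1^{-3}$ and $y_2''=-k_{y_1}+2c_2y_2^{-3}$. It follows
that
\[
 G=K^2+\frac{2c_1y_2'^2}{Y_1}+\frac{2c_2y_1'^2}{Y_2}+\frac{4c_1c_2}{Y_1Y_2}
\]
satisfies $G'=-\omega(y')$, where
\begin{equation}\label{eq:omega}
 \omega=\frac{4c_1}{y_1}\Big(\frac k{y_1}\Big)_{y_1}\rmd y_2
       +\frac{4c_2}{y_2}\Big(\frac k{y_2}\Big)_{y_2}\rmd y_1 .
\end{equation}
Family IV corresponds to
\begin{equation}\label{eq:alpha}
 \alpha(\lambda)=g_1\lambda^3+g_2\lambda^{-3}+c_3\lambda^{-1}
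 -2g_3\lambda/(\lambda^2-1).
\end{equation}
In this case $k=y_1y_2\kappa$ and
$\omega=4(c_1\kappa_{Y_1}\rmd Y_2+c_2\kappa_{Y_2}\rmd Y_1)$, with
\[
 \kappa=-2g_1S^{-2}+4g_2(S+2Y_1Y_2)-4g_3(Y_1-Y_2)^{-2}+2c_3 .
\]
Note that $\kappa$ is the sum of a function of $Y_1+Y_2$ and a function of
$Y_1-Y_2$. Hence $\omega$ has a rational primitive if $c_1=c_2$, or if
$g_1=g_3=0$. Adding this primitive to $G$ gives an integral.

There remains the case $g_2=g_3=0$. The derivative of
$G+\nu(y_1'^2-y_2'^2)$ is, up to an exact form,
\[
 -\omega+\nu\big[(\kappa+2Y_1\kappa_S)\rmd Y_2-(\kappa+2Y_2\kappa_S)\rmd Y_1\big].
\]
Since $S\kappa_{SS}+3\kappa_S=0$, this form is closed for $\nu=2(c_2-c_1)$,
and its primitive is rational.

\subsection{Family V}

Put $m=Y_1(1+Y_1)$. Equations \eqref{eq:proj} read $y_i''=-y_i\phi_i$, with
\begin{align*}
 \phi_1&=g[2(1+3Y_1)(1+Y_1)+3Y_2(1+2Y_1)]+2c_3-2c_1Y_1^{-2},\\
 \phi_2&=g[6m+\tfrac12+Y_2(1+6Y_1)]+2c_3-2c_2Y_2^{-2}.
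\end{align*}
The integral is
$y_1'^4+y_1'^2y_2'^2+B_1y_1'^2+B_2y_1y_2y_1'y_2'+B_3y_2'^2+B_0$, where
\begin{align*}
 B_1&=g[4m(1+Y_1)+Y_2(6m+\tfrac12)]+c_3(2+4Y_1)+4c_1/Y_1+2c_2/Y_2,\\
 B_2&=2gY_2(1+2Y_1)+4c_3,\qquad B_3=2gm(1+Y_1)+2c_1/Y_1,\\
 B_0&=g^2Y_1S^2(4mS+Y_2)+4gc_3Y_1(1+2Y_1)S^2+4c_3^2Y_1S+4gc_2mS/Y_2\\
 &\quad+gc_1[4S(S+1+Y_1)+Y_2/Y_1]+4c_1(c_3+c_1/Y_1+c_2/Y_2)/Y_1 .
\end{align*}
Indeed, with $\partial_i=\partial/\partial Y_i$, conservation amounts to the
identities
\begin{gather*}
 \partial_1B_1=2\phi_1,\qquad \partial_2B_3=0,\\
 2\partial_2B_1+B_2+2Y_1\partial_1B_2=2\phi_2,\qquad
 2\partial_1B_3+B_2+2Y_2\partial_2B_2=2\phi_1,\\
 \partial_1B_0=B_1\phi_1+\tfrac12Y_2B_2\phi_2,\qquad
 \partial_2B_0=\tfrac12Y_1B_2\phi_1+B_3\phi_2,
\end{gather*}
which are checked by expanding both sides.

\section{First integrals near a pole of the potential}\label{sec:poles}

From now on $V$ is integrable. The projective closure of $X$ is
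$\mathbb P^1\times\mathbb P^1$. An irreducible polar curve $\Sigma$ of $V$ is
either the conic at infinity, called the \emph{absolute}, or a line of one of
the two rulings, called \emph{isotropic}, or any other curve, called a
\emph{wall}.

\subsection{Weights and exactness conditions}

Near a generic point of a wall or of the absolute, choose holomorphic
coordinates in which $\Sigma=\{t=0\}$ and the metric is
$\Lambda(\rmd\xi^2+\rmd t^2)$. Any parameter $\xi$ on $\Sigma$ extends to such
coordinates. Write
\[
 \Lambda=\sum\Lambda_m(\xi)t^m,\qquad U=\Lambda V=\sum_{m\ge-b}U_m(\xi)t^m,
 \qquad W=U-H\Lambda=\sum W_mt^m .
\]
For a wall, $b$ is the order of the pole of $V$. On the absolute, $\Lambda$
has a double pole with $\Lambda_{-2}$ constant, and $b-2$ is the order of the
pole of $V$.

Let $\sigma,\pi$ be the momenta conjugate to $\xi,t$. Since
$\pi^2=-\sigma^2-2W$, a function polynomial in the momenta is uniquely of the
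form $\alpha+\beta\pi$, where $\alpha,\beta$ are polynomials in $\sigma$ and
$H$ whose coefficients are Laurent series in $t$. The derivation
$\cD=\Lambda\,\rmd/\rmd\tau$ acts by
\[
 \cD t=\pi,\quad \cD\xi=\sigma,\quad \cD\sigma=-W_\xi,\quad
 \cD\pi=-W_t,\quad \cD H=0 .
\]
We assign the weights
\[
 \wt\xi=0,\qquad \wt t=-1,\qquad \wt\sigma=\wt\pi=b/2,\qquad \wt H=\theta .
\]
Here $\theta=0$ or, for walls only, $\theta=b$. The \emph{leading part} of a
function is its part of highest weight. Leading parts are functions on the
curve
\[
 \pi^2=2E-2U_{-b}t^{-b},\qquad
 E=\begin{cases}-\sigma^2/2&\text{if }\theta=0,\\
 H\Lambda_0-\sigma^2/2&\text{if }\theta=b,\end{cases}
\]
with $\xi,\sigma,H$ as parameters. The derivation $\cD$ raises weights by at
most $b/2+1$, and its leading part is $\cD_0=\pi\,\rmd/\rmd t$ on this curve.
The kernel of $\cD_0$ consists of the polynomials $f(\xi,\sigma,H)$ in
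$\sigma,H$, which we call \emph{slow}. Functions even in the momenta have
integer weights, and the even slow ones have weights in $b\N$. We call a
function \emph{exact} if it lies in the image of $\cD_0$.
Lemma~\ref{lem:A1} tells which powers of $t$ are exact.

\begin{lemma}\label{lem:slow}
Let $D\ne0$ be even in the momenta, with $\wt\cD D<\wt D+b/2$. Then the
leading part $f$ of $D$ is slow, and $\sigma f_\xi-\widehat W f_\sigma$ is
exact, where $\widehat W$ is the part of weight $b$ of $W_\xi$. If moreover
$b\neq2$ and $U_{-b}$ is constant, then $f\in\C[E,H]$.
\end{lemma}

\begin{proof}
The terms of weight $\wt D+b/2+1$ in $\cD D$ give $\cD_0f=0$. Write
$D=f(\xi,\sigma,H)+D_1$ with $\wt D_1\le\wt D-1$. We have
$\cD f=\sigma f_\xi-W_\xi f_\sigma$, so the terms of weight $\wt D+b/2$ give
the exactness. If $U_{-b}$ is constant, the exact function is slow, and it is
$\sigma$ times the derivative of $f$ in $\xi$ at fixed $E,H$. For $b\ne2$ the
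function $1$ is not exact, so this derivative vanishes.
\end{proof}

\begin{lemma}\label{lem:sep}
Assume that $b\ge3$ and that $\xi$ is chosen so that $U_{-b}$ is constant.
\begin{enumerate}
\item All the $U_m$ with $m<0$ are constant. On the absolute we assume here
that $\Lambda_{-1}=0$.
\item If $b\ne6$ and $W_m$ is independent of $\xi$ for $m<0$ and $m=1$, then
$U_2$ and $\Lambda_2$ are constant.
\item If $\Sigma$ is a wall, $b\neq6$ and $\Lambda_1=0$, then $\Lambda_2$ is
constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $K=\sigma^2/2+W_0$ has leading part $-E$. It satisfies
$\cD K=-\sigma\Omega$, where $\Omega=\partial_\xi(W-W_0)$. We claim that
\emph{if $\Omega\ne0$ and $\wt\Omega$ is not a multiple of $b$, then the
leading part of $\Omega$ is exact.}

Subtract from $F$ polynomials in $K,H$ as long as the leading part lies in
$\C[E,H]$. The weight drops at each step, and such leading parts have
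non-negative weight, so the process stops. We get $D=F-\Phi(K,H)$, which is
zero or has its leading part outside $\C[E,H]$. It satisfies
$\cD D=\Phi_K\sigma\Omega$. If $\Phi_K=0$, then $D=0$ by
Lemma~\ref{lem:slow}, and $F\in\C[H]$, which is false. Thus $\cD D\neq0$, and
by the same lemma $\wt\cD D-\wt D$ equals $b/2$ or $b/2+1$. In the first case
the leading part of $D$ is slow, so $\wt\Omega=\wt D-\wt\Phi_K$ is a multiple
of $b$. In the second case the leading part of $\Phi_K\sigma\Omega$ is exact.
This proves the claim.

Take $\theta=0$. The leading part of $\Omega$ is $W_m't^m$, where $m\ne0$ is
the least index with $W_m'\neq0$. By Lemma~\ref{lem:A1}, $t^m$ is not exact
for $-b<m<0$, nor for $m=2$ if $b\ne6$. This gives points 1 and 2. For
point~3 take $\theta=b$. If $\Lambda_2'\ne0$, then by point 1 the leading part
of $\Omega$ is $-H\Lambda_2't^2$. It has weight $b-2$ and is not exact.
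\end{proof}

\subsection{Walls}

Let $\Sigma$ be a wall, $s$ the arc length on it, $n$ the normal distance, and
$V=A(s)n^{-b}+A_1(s)n^{1-b}+\cdots$. The restriction $P|_\Sigma$ of $P$ to
momenta based on $\Sigma$ determines $P$, because the corresponding vectors
$M$ fill an open set.

We call $\Sigma$ a \emph{mirror} if it is a great circle $\beta\cdot x=0$ and
$V-c/(\beta\cdot x)^2$ is regular along $\Sigma$ for some constant $c$. We
call $\Sigma$ \emph{exceptional} if it is a great circle, say $x_3=0$, with
$b=6$, and $A=\cA(x_1,x_2)$ for a quartic form $\cA$ which is not a square.

\begin{proposition}\label{pro:wall}
The restriction $P|_\Sigma$ is even in $p_n$. In particular, if $\Sigma$ is a
great circle, the reflection in $\Sigma$ preserves $P$. If $b=2$, then $A$ is
constant. If $\Sigma$ is not a mirror, then
\begin{equation}\label{eq:J}
 P|_\Sigma=\Phi(J,\mu),\qquad J=a(s)p_n^2,
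\end{equation}
for a form $\Phi$, where $a=A^{2/(b-2)}$ if $b\ne2$. Moreover:
\begin{enumerate}
\item If $\Sigma$ is exceptional, then $P\in\C[f,\mu]$ with
$f=\cA(-M_2,M_1)$.
\item Otherwise $J$ is a quadratic form in $M$, so $P$ is of quadratic type,
and $\Sigma$ is a coordinate line of the corresponding coordinates.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{First step: the leading part.} Take $\xi=s$ and $\theta=b$. By
Lemma~\ref{lem:slow}, the leading part of $F$ is a slow form $f(s,\sigma,H)$.
Its part of top degree in the momenta is $f(s,\sigma,\mu/2)\ne0$, so its
degree is at most $N$. On the other hand $P|_\Sigma\neq0$ has weight $Nb/2$.
Hence $P|_\Sigma=f(s,\sigma,\mu/2)$, which is even in $p_n$.

We have $f_\sigma\ne0$. Otherwise $P/\mu^{N/2}$ would be constant on each
plane $x(s)^\perp$, hence constant, as these planes meet each other.

By Lemma~\ref{lem:slow}, $\sigma f_s-A't^{-b}f_\sigma$ is exact. By
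Lemma~\ref{lem:A1} this means
\[
 (2-b)A\sigma f_s=2EA'f_\sigma .
\]
For $b\neq2$ it follows that $f$ is a polynomial in $A^{2/(b-2)}E$ and $H$,
which is \eqref{eq:J}. For $b=2$ it follows that $A$ is constant.

\emph{Second step: the case $b=2$.} Let $\varkappa$ be the geodesic curvature
of $\Sigma$. Along a geodesic
$n=p_n\tau+\frac12\varkappa p_s^2\tau^2+\cdots$, so the residue of
$V\rmd\tau$ is $A_1/p_n-A\varkappa p_s^2/p_n^3$. If $\varkappa\equiv0$ and
$\Sigma$ is not a mirror, Lemma~\ref{lem:res} gives \eqref{eq:J} with
$a=A_1^{-2}$.

If $\varkappa\not\equiv0$, then on $\cG$ the residue is
$J^{-3/2}+\rho(s)J^{-1/2}$, with $a=(A\varkappa)^{-2/3}$ and a suitable branch
of the root. It suffices to show that $\rho$ is constant. If not, use $\rho$
as a parameter and write $P=\sum_{j=0}^mc_j(\rho)J^j$ with $c_m\ne0$,
$m\geq1$. Lemma~\ref{lem:res} gives $(3+\rho J)P_\rho+2J^2P_J=0$, that is,
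\[
 3c_j'+\rho c_{j-1}'+2(j-1)c_{j-1}=0 .
\]
By induction all the $c_j$ are polynomials in $\rho$. But the equation for
$j=m+1$ makes $c_m$ a multiple of $\rho^{-2m}$, a contradiction.

\emph{Third step: curved walls.} Let $\nu(x)$ be $\sqrt a$ times the unit
normal at $x\in\Sigma$. On the geodesic through two close points
$x,\tilde x\in\Sigma$, the function $J$ takes the values
\[
 J_1=\frac{(\nu(x)\cdot\tilde x)^2}{1-(x\cdot\tilde x)^2},\qquad
 J_2=\frac{(\nu(\tilde x)\cdot x)^2}{1-(x\cdot\tilde x)^2},
\]
and $\Phi(J_1,1)=\Phi(J_2,1)$. As $\tilde x\to x$, both values tend to $0$,
and $(\nu(x)\cdot\tilde x)/(\nu(\tilde x)\cdot x)\to1$. Near $0$, the function
$\Phi(J,1)-\Phi(0,1)$ is a power of a local coordinate. Therefore $J_1=J_2$
and $\nu(x)\cdot\tilde x=\nu(\tilde x)\cdot x$.

Choosing three independent points $\tilde x$, we see that $\nu(x)=Bx$ for a
symmetric matrix $B$. So $\Sigma$ lies on the cone $x\cdot Bx=0$, which is
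non-degenerate since $\Sigma$ is not a great circle. On this cone
$J=(Bx\cdot p)^2=-M\cdot\operatorname{adj}(B)M$. Thus $J$ is a quadratic form,
and $\Sigma$ lies on the dual cone, which is a coordinate line.

\emph{Fourth step: great circles.} Let $\Sigma=\{x_3=0\}$. On it
$(M_1,M_2)=p_n(\sin s,-\cos s)$, so $J$ is a homogeneous function of
$M_1,M_2$ of degree $2$. Comparing the coefficients of the powers of $\mu$ in
\eqref{eq:J}, we find that
\begin{equation}\label{eq:power}
 J^j\text{ is a polynomial in }M_1,M_2\text{ whenever it occurs in }\Phi .
\end{equation}
Expand $V(q)$ in powers of $q_3$. The coefficients are homogeneous rational
functions of $q_1,q_2$. For $b\le2$, the coefficient of $q_3^{-1}$ has degree
$-1$ and corresponds to $J^{-1/2}$. By \eqref{eq:power} it is the inverse of a
linear form, so $J$ is a square. For $b\ge3$, the leading coefficient $\cA$
corresponds to $J^{(b-2)/2}$, so it is a form of degree $b-2$. This settles
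$b=6$.

Let $b\ge3$ and choose $\xi$ with $\rmd s/\rmd\xi=\sqrt a$, say $s=Z(\xi)$.
Then $U_{-b}=1$. The metric is $(\rmd s^2+\rmd\chi^2)/\cosh^2\chi$, with
$x_3=\tanh\chi$ and $s+\rmi\chi=Z(\xi+\rmi t)$. With primes denoting
$\rmd/\rmd s$, this gives
\begin{equation}\label{eq:merc}
\begin{gathered}
 s=Z(\xi)-\tfrac14a't^2+\cdots,\qquad
 x_3=t\sqrt a\,\big(1-(\tfrac1{12}a''+\tfrac13a)t^2+\cdots\big),\\
 \Lambda=a+(\tfrac14a'^2-\tfrac12aa''-a^2)t^2+\cdots .
\end{gathered}
\end{equation}
If $b\neq6$, Lemma~\ref{lem:sep}.3 gives $a'''+4a'=0$. So $J$ is a quadratic
form in $M_1,M_2$. In all the cases of this step where $J$ is quadratic, the
normal to $\Sigma$ is an eigenvector of $J$, so $\Sigma$ is a coordinate line.
\end{proof}

For an exceptional wall write
$V=Ax_3^{-6}+A_1x_3^{-5}+A_2x_3^{-4}+\cdots$, with coefficients depending on
the longitude $s$. By \eqref{eq:merc}, $U_{-4}=A_2/a+a-a'^2/(4a)$, where
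$a^2=A$. Lemma~\ref{lem:sep}.1 therefore gives
\begin{equation}\label{eq:A2}
 A_2=\frac{A'^2}{16A}-A+\mathrm{const}\cdot\sqrt A .
\end{equation}

\begin{lemma}\label{lem:mirror}
Let $x_3=0$ be a mirror, and assume that $V$ is not even in $x_3$. Let
$B(s)x_3^j$ be its lowest odd term. Then \eqref{eq:J} and \eqref{eq:power}
hold with $a=B^{-2/(j+2)}$.
\end{lemma}

\begin{proof}
Take $\xi=s$ and $\theta=b=2$. The function $\Lambda$ is even in $t$, and the
odd part of $W$ is $W^o=Bt^j+\cdots$. Split $\cD=\cD^e+\cD^o$, where
\[
 \cD^o(\alpha+\beta\pi)=-W^o_\xi(\alpha_\sigma+\beta_\sigma\pi)
 -2W^o\beta_t-W^o_t\beta .
\]
The involution $(t,\pi)\mapsto(-t,-\pi)$ commutes with $\cD^e$ and
anticommutes with $\cD^o$. So the symmetric and antisymmetric parts of $F$
satisfy $\cD^eF^a=-\cD^oF^s$.

Since $\cD_0(t\pi)=2E$, the two top weights of $F$ are
$f-\sigma f_s\,t\pi/(2E)$, and they belong to $F^s$. Hence the part of weight
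$N-1-j$ of $-\cD^oF^s$, the highest possible, is
\[
 \big(B'f_\sigma-(j+2)B\sigma f_s/(2E)\big)\,t^j .
\]
The leading part of $F^a$ is antisymmetric, so it is not slow. Thus the above
expression is exact. As $t^j$ is not exact, the bracket vanishes, and $f$ is a
polynomial in $B^{-2/(j+2)}E$ and $H$.
\end{proof}

\subsection{The absolute}

\begin{proposition}\label{pro:abs}
If $V$ has a pole on the absolute, then $P\in\C[Q,\mu]$ for a real quadratic
form $Q$, and $V$ has the same principal part there as a $Q$-separable
polynomial.
\end{proposition}

\begin{proof}
Use ruling coordinates in which the metric is a multiple of
$\rmd z\,\rmd w/(z-w)^2$ and the antipodal map exchanges $z$ and $w$. As $V$
is even,
\[
 V=\sum_{j\ \mathrm{even}}A_j\Big(\frac{z+w}2\Big)(z-w)^{j-d},
\]
with $d\geq2$ even and $A=A_0\ne0$. Put $z=Z(\xi+\rmi t)$,
$w=Z(\xi-\rmi t)$ and $Z'^2=h(Z)$. Then $U$ and $\Lambda$ are even in $t$, we
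have $b=d+2$, and $U_{-b}$ is constant for $h=A^{2/d}$.

Quadratic forms modulo $\mu$ correspond to binary quartics, by taking the
coefficient of $p_z^2$. If $h$ is the quartic corresponding to $Q$, then
$(\xi,t)$ are Liouville coordinates for $Q$. We first show that $h$ is indeed
a polynomial of degree at most four.

\emph{Case $d\neq4$.} By Lemma~\ref{lem:sep}, $\Lambda_2$ is constant. Now
$\Lambda$ is a multiple of $Z'(\xi+\rmi t)Z'(\xi-\rmi t)/(z-w)^2$. So
$\Lambda_2$ involves five derivatives of $Z$, and the last one enters through
a multiple of $(\frac1{24}-\frac1{120})Z^{(5)}/Z'$. Hence
$\Lambda_2'=c\,h^{3/2}h^{(5)}+\cdots$ with $c\ne0$, where the dots depend only
on the $4$-jet of $h$. For a generic quartic $h$, the metric is of Liouville
form and $\Lambda_2'=0$. So the dots vanish identically, and $h^{(5)}=0$.

\emph{Case $d=4$.} A geodesic with end $z_1$ on the absolute is given by
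\[
 z=z_1+\frac y{1+\eta y},\qquad w=z_1-\frac y{1-\eta y},\qquad
 \rmd\tau=\mathrm{const}\cdot\frac{\rmd y}y,
\]
and $(z_1,\eta)\in\C^2$ is a chart of $\cG$. The residue $R$ of $V\rmd\tau$ at
$y=0$ is a polynomial in $\eta$. The coefficient of $\eta^d$ is a non-zero
multiple of $A(z_1)$. That of $\eta^{d-2}$ is a non-zero multiple of
$A_2(z_1)$ plus a multiple of $A''(z_1)$.

By Lemma~\ref{lem:res} and L\"uroth's theorem, $P=\varphi(P_0)$ and
$R=\psi(P_0)$, with $\varphi,\psi,P_0$ rational. We may assume that
$\varphi(\infty)=\infty$, and then $P_0$ is regular on $\cG$. Suppose that
$\psi$ has a finite pole $c$. As $R$ is regular on a generic line
$z_1=\mathrm{const}$, the polynomial $P_0-c$ has no zero on such a line, so it
is constant on it. Then $P_0$ is a regular function of $z_1\in\mathbb P^1$,
which is impossible. Thus $R$ is regular on $\cG$, and $A$, $A_2$ are
polynomials. Since the coordinate $z$ is arbitrary, $A$ is a binary form of
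degree $8$.

Expanding $U$ gives $U_{-4}/U_{-6}=-h'^2/(4h)-4A_2/h$. This is constant by
Lemma~\ref{lem:sep}.1, so
$4A_2=\mathrm{const}\cdot\sqrt A-A'^2/(16A)$. Hence $A$ has no simple zero.
Complex conjugation acts on the absolute without fixed points and preserves
the zeros of $A$. So their multiplicities are $(4,4)$ or $(2,2,2,2)$, and $A$
is a square.

In both cases $h$ corresponds to a form $Q$, which can be taken real because
$V$ is real. By Lemma~\ref{lem:sep}.1, the principal part of $U$ is an even
function of $t$ alone. So $V-V_0=O(t^2)$ for a $Q$-separable polynomial $V_0$,
and $V$, $V_0$ have the same residue $R$ on the absolute. This residue has
degree $d$ in $\eta$, so it is not constant. By Lemma~\ref{lem:res} it
commutes with both $P$ and $Q$. Hence $P/\mu^{N/2}$ is constant on the conics
$Q=c\mu$, and $P\in\C[Q,\mu]$.
\end{proof}

\subsection{Isotropic lines}\label{ssec:iso}

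Each isotropic line contains exactly one real point $x_0$. Take stereographic
coordinates $z,w$ centred at $x_0$, with $w=\bar z$ on the real sphere. The
isotropic lines through $\pm x_0$ are $z,w\in\{0,\infty\}$. As components of
$M$ we take
\[
 M_+=p_w+z^2p_z,\qquad M_0=wp_w-zp_z,\qquad M_-=p_z+w^2p_w,
\]
so that $\mu=(1+zw)^2p_zp_w=M_+M_--M_0^2$. A real form $f(M)$ of degree $2k$
will be called \emph{centred at $x_0$} if, for some constant $c$, the form
$f-c\mu^k$ has degree less than $k$ in each of $M_+$ and $M_-$. This means
that $f-c\mu^k$ has multiplicity greater than $k$ at the two points of the
conic $\mu=0$ where $M_0=0$.

\begin{lemma}\label{lem:iso}
If $V$ has a pole along an isotropic line through $x_0$, then $P$ is centred
at $x_0$. So is every real form $f$ of even degree with $P\in\C[f,\mu]$. The
pair $\pm x_0$ is unique, and it is preserved by every reflection preserving
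$P$.
\end{lemma}

\begin{proof}
Let $2V=A(w)z^{-b}+\cdots$. Give $z$ the weight $-1$, and $p_z,p_w$ the weight
$b/2$. The leading part of $2H$ is $H_0=p_zp_w+Az^{-b}$. In the variables
$z,w,p_w,H_0$, the leading part of the time derivative is a multiple of
$p_w\partial_z$. So the leading part of $F$ is a function $f(w,p_w,H_0)$. It
is a polynomial in $p_w$ and $H_0$, since it is one in $p_z$ and $p_w$. As in
Proposition~\ref{pro:wall}, $P|_{z=0}=f(w,p_w,\mu)$.

The part $F_1$ of weight $Nb/2-1$ of $F-f(w,p_w,2H)$ satisfies
\[
 p_w\partial_zF_1=-f_w\,(H_0-Az^{-b})/p_w+f_{p_w}A'z^{-b}.
\]
If $b=1$, the coefficient of $z^{-1}$ must vanish, so $f_w=0$ at $p_w=0$. If
$b\ge2$, no constant of integration has the required weight, and
\[
 p_w^2F_1=-f_w\Big(H_0z+\frac{Az^{1-b}}{b-1}\Big)
 -p_wf_{p_w}\frac{A'z^{1-b}}{b-1}.
\]
Putting $p_w=0$, so that $H_0=Az^{-b}$, we again get $f_w=0$ at $p_w=0$.

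Thus on $z=0$, $\mu=1$, the function $P$ tends to a constant $c$ as
$p_w\to0$. There $M_+=p_w$, $M_0=wp_w$ and $M_-=p_w^{-1}+w^2p_w$. So this
property says exactly that $P-c\mu^{N/2}$ has degree less than $N/2$ in $M_-$.
By conjugation the same holds for $M_+$ with $\bar c$. Restricting to $M_0=0$
shows that $P=c\mu^{N/2}$ there and that $c=\bar c$. If $P$ is a non-constant
polynomial in another form on $\cG$, that form also has a constant limit, and
the same argument applies to it.

Two possible centres give the same $c$, because the corresponding lines
$M_0=0$ meet at a real point. The form $P-c\mu^{N/2}$ cannot have four points
of multiplicity greater than $N/2$ on the conic $\mu=0$. Otherwise, by
B\'ezout's theorem, it would vanish on every irreducible conic through them.
Such points come in conjugate pairs, so there are exactly two.
\end{proof}

We shall use the following theorem of Combot \cite[Theorem~2]{Combot}. \emph{A
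real analytic homogeneous potential on $\R^2\setminus\{0\}$, of negative
integer degree different from $-2$, is meromorphically integrable only if it
is invariant under rotations.}

\begin{proposition}\label{pro:axis}
Assume that $P$ is centred at $x_0=(0,0,1)$ and that $V=V_0+V_1$, where $V_0$
is in family {\rm I} and $V_1$ has no poles other than the isotropic lines
through $\pm x_0$. Then $V$ is in family {\rm I}.
\end{proposition}

\begin{proof}
We may take $V_0$ and $V_1$ real. The function $V_1$ is a Laurent polynomial
in $z,w$. We move its terms $(zw)^j$ into $V_0$. Let $k$ be the lowest total
degree in $V_1$, and let $\kappa\geq0$ be the order of the pole at $x_0$ of the
term $f(x_3^2)$ of $V_0$. The other term of $V_0$ has degree $-2$ at $x_0$.

\emph{First step: $k\geq-2$.} Suppose that $k\le-3$, and first that
$k\le-\kappa$. Give $z,w$ the weight $-1$ and the momenta the weight $-k/2$.
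The leading part $H_0$ of $H$ is a planar Hamiltonian whose potential is a
real, non-radial, homogeneous Laurent polynomial of degree $k$. If the leading
part of $F$ depends on $H_0$, it is a multiple of a power of $H_0$, and we
subtract the same multiple of that power of $H$. After finitely many steps we
get an additional rational integral of $H_0$. This contradicts Combot's
theorem.

Now suppose that $-\kappa<k\le-3$. Use polar coordinates $\varrho,\phi$ at
$x_0$, and put $L=p_\phi$. Give $\varrho,p_\varrho,L$ the weights $-1$,
$\kappa/2$, $\kappa/2-1$. The leading part of $H$ is the Hamiltonian $H_0$ of
Lemma~\ref{lem:A2}. The leading part of $\dot L$ is $\ell(\phi)\varrho^k$,
where $\ell\neq0$ is a trigonometric polynomial with zero mean. As in
Lemma~\ref{lem:sep}, write $F=\Phi(H,L)+D$, where $D$ is zero or has a leading
part $D_0\notin\C[H_0,L]$. Then $\dot D=-\Phi_L\dot L$. Since $F\notin\C[H]$,
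we have $D\ne0$. By Lemma~\ref{lem:A2}, $\{D_0,H_0\}\neq0$. So
$\{D_0,H_0\}=\Psi(H_0,L)\ell(\phi)\varrho^k$ with $\Psi\ne0$, which the same
lemma forbids.

\emph{Second step.} We remove the terms of degree $-2$ from $V_1$ by
subtracting multiples of $(z/w)^j(1+zw)^2/(zw)$. These functions are in
family I. Now every monomial $z^{-i}w^a$ of $V_1$ with $i\ge1$ has
$a\geq i-1$. Suppose that such a monomial occurs.

Use $M_+$ and $M_0$ as coordinates on $\cG$, and let $R$ be the residue of
$V\rmd\tau$ at $z=0$. The contribution of $V_0$ is a function of $M_0$. For
the rest, in the flat approximation near $x_0$ a geodesic is
$w=M_0/M_++z/M_+^2$, and $\rmd\tau$ is proportional to $\rmd z/M_+$. Hence, by
rotational symmetry, $z^{-i}w^a$ contributes a non-zero multiple of
\[
 M_+^{-(a+i)}M_0^{\,a-i+1}\Big(\tbinom a{i-1}+O(M_0)\Big).
\]
So the lowest term of $R$ in $M_+$ is $M_+^{-m}R_m(M_0)$, where $m\ge1$ and
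$R_m$ vanishes at $0$ to order less than $m$.

Let $M_+^{-d}P_d(M_0)$ be the lowest term of $P$. Since $P$ is real, $d\ge0$,
and $d=0$ only if $P=P_0(M_0)$. The lowest term of $\{P,R\}=0$ is
\[
 mP_d'R_m=dP_dR_m' .
\]
For $d=0$ this makes $P$ constant on $\cG$, which is false. For $d>0$ it gives
$m\operatorname{ord}P_d=d\operatorname{ord}R_m$, so $\operatorname{ord}P_d<d$.
But $P_d$ comes from monomials $M_+^{j-d}M_0^{N-2j+d}M_-^{j}$ with $j<N/2$.
Hence $\operatorname{ord}P_d>d$, a contradiction.

Thus $V_1$ has no negative power of $z$ and, being real, none of $w$. It is
invariant under the antipodal map $(z,w)\mapsto(-1/w,-1/z)$, so it is
constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Section~\ref{sec:suff}, it remains to show that an integrable $V$ is in the
list. We use several times the fact that a rational function without poles on
the projective quadric is constant.

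\subsection{The leading term is not of quadratic type}

By Propositions~\ref{pro:wall} and~\ref{pro:abs}, $V$ has no pole on the
absolute, and each wall is a mirror or is exceptional.

\paragraph{Case 1: there is an exceptional wall $\Sigma$.}
By Lemma~\ref{lem:pencil} it is unique, hence real; say $\Sigma=\{x_3=0\}$.
Every reflection preserving $P$ preserves $\Sigma$, so the mirrors are
orthogonal to $\Sigma$.

Suppose that there are isotropic poles. By Lemma~\ref{lem:iso}, the binary
form $f$ is centred at a point $x_0$ which is a pole of $\Sigma$ or lies on
$\Sigma$. In the first case $f$ is a multiple of $(M_1^2+M_2^2)^2$, which is
excluded. In the second case $A$ vanishes to order at least three at
$\pm x_0$, and these are the only points of $\Sigma$ on the isotropic poles.

At any point of $\Sigma$ which is not on an isotropic pole, $V$ minus its
mirror terms has no pole other than $\Sigma$. So $A_2$ is regular there, and
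by \eqref{eq:A2} the point is not a simple zero of $A$. Thus all non-isotropic
linear factors of the real quartic $\cA$ are multiple. Since $\cA$ is not a
square, after a rotation
\[
 \cA=g\,x_1^2(x_1^2+x_2^2).
\]
In particular there is no triple zero, hence no isotropic pole. The only
possible mirrors are $x_1=0$ and $x_2=0$.

The potential $V_*=g(x_1^2/x_3^6+x_2^2/4x_3^4)$ is integrable and has the same
$A$. Apply Lemma~\ref{lem:sep}.1 to $V$ and to $V_*$. It shows that the
principal part of $\Lambda(V-V_*)$ has constant coefficients. So, if $V-V_*$
has a pole of order $j\le5$ on $\Sigma$, its leading coefficient is a multiple
of $\cA^{(j-2)/4}$. This is rational only for $j=2$. The same argument
excludes a simple pole after we subtract $c_3/x_3^2$. Hence $V$ is in
family~V.

\paragraph{Case 2: all walls are mirrors, and there is an isotropic pole.}
By Lemma~\ref{lem:iso}, each mirror is the equator or a meridian with respect
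to $x_0$. The sum of the mirror terms is then in family I. By
Proposition~\ref{pro:axis}, so is $V$.

\paragraph{Case 3: all poles are mirrors.}
Up to a constant, $V=\sum g_\beta/(\beta\cdot q)^2$ with complex unit vectors
$\beta$. Suppose that $V$ is not invariant under the reflection in one of its
mirrors, which we write as $q_3=0$. The lowest odd coefficient in the
expansion of $V$ in powers of $q_3$ has the form
\[
 B=\sum_ic_i\,\ell_i(q_1,q_2)^{-j-2},
\]
with non-proportional linear forms $\ell_i$ and $c_i\ne0$. By
Lemma~\ref{lem:mirror}, $1/B$ is a form of degree $j+2$. So the sum has one
term, $J$ is a square, and $P$ is of quadratic type. This is a contradiction.

Hence the reflections in the mirrors preserve $V$ and permute the finite set
of vectors $\pm\beta$. It follows that $\beta\cdot\beta'\in[-1,1]$ for any two
of them. As $V$ is real, we can take $\beta'=\bar\beta$, and this shows that
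$\beta$ is real. So the reflections generate a finite real reflection group.
If it is irreducible of rank three, $V$ is in family III. Otherwise $V$ is in
family I.

\subsection{The leading term is of quadratic type}

Let $P\in\C[Q,\mu]$ with $Q$ real and traceless.

\paragraph{First Step: removing the separable part.}
Let $\Sigma$ be a wall which is not a mirror. By Lemma~\ref{lem:pencil} and
Proposition~\ref{pro:wall}, $J$ lies in the pencil of $Q$ and $\Sigma$ is a
coordinate line. In Liouville coordinates, the member of the pencil which
vanishes on the tangents to $\Sigma$ is a multiple of $\Lambda_0p_n^2$. So $a$
is proportional to $\Lambda_0$, and $U_{-b}=A\Lambda_0^{1-b/2}$ is constant.

In fact all the $U_m$ with $m<0$ are constant. For $b\ge3$ this is
Lemma~\ref{lem:sep}.1. For $b=2$, subtract a $Q$-separable potential with the
same leading term. The remainder has a residue $A_1/p_n$ which commutes with
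$Q$ by Lemma~\ref{lem:res}. So $A_1^2a$ is constant, and hence so is $U_{-1}$.

Therefore the principal part of $V$ along $\Sigma$ can be removed, one order
at a time, by subtracting $Q$-separable potentials. If $\Sigma$ is a great
circle and $J$ has rank two, only even orders $j$ occur, as they should,
because the leading coefficient $J^{(j-2)/2}$ has to be rational.
Proposition~\ref{pro:abs} does the same for the absolute.

The reflection in a mirror maps $Q$ to $\pm Q$. With the sign $+$, the mirror
term is $Q$-separable. The sign $-$ requires the eigenvalues of $Q$ to be
proportional to $1,-1,0$. Then $Q$ is a multiple of $M_1M_2$ in suitable axes,
and the mirror is $x_1=0$ or $x_2=0$.

If $Q$ has a double eigenvalue, then $P$ is centred on the axis of $Q$, and
all isotropic poles pass through this axis. By Proposition~\ref{pro:axis}, $V$
is in family I. If $Q$ has distinct eigenvalues, it is not centred anywhere,
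so there are no isotropic poles. Then either $V$ is in family II, or
\[
 V=V_\alpha+\frac{c_1}{x_1^2}+\frac{c_2}{x_2^2},\qquad (c_1,c_2)\neq(0,0),
 \qquad P\in\C[M_1^2M_2^2,\mu].
\]
It remains to treat this last case. We may assume that $c_1\neq0$, and we use
the notations of Section~\ref{ssec:IV}.

\paragraph{Second Step: an identity between periods.}
Write $F=\Phi(G,H)+D$, where $P=\Phi(M_1^2M_2^2,\mu/2)$ and $\deg D\le N-2$.
Then $\dot D=\Phi_G\,\omega(\dot x)$ has degree at most $N-3$. So the part of
degree $N-2$ of $D$ is a form $P_2(M)$. Integrating the terms of degree $N-3$
along a loop, as in Lemma~\ref{lem:res}, we get
\begin{equation}\label{eq:per}
 \Psi\oint\omega=\Big\{P_2,\oint V\rmd\tau\Big\},\qquad
 \Psi=\Phi_G(M_1^2M_2^2,\mu/2)\ne0 .
\end{equation}

Take a loop around $y_1=0$, where $V\rmd\tau$ has no residue. Let
$k=k_0(y_2)+k_1(y_2)y_1+k_2(y_2)y_1^2+\cdots$. By \eqref{eq:omega}, the
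residue of $\omega$ on a line of slope $m$ is $4c_1m(k_2-m^2k_0''/2)$. So
$k_0''=0$. By \eqref{eq:k}, $k_0$ is the even part of $\alpha$, evaluated at
$u^2=1/(1+y_2^2)$. Hence $k_0$ is even in $y_2$, and therefore constant. We
may thus assume that $\alpha$ is odd.

\paragraph{Third Step: the poles $\lambda\neq0,\infty$ of $\alpha$.}
Such a pole gives a wall $\Sigma=\{v=\lambda\}$, of order $b$ say. It lies on
the curve $\lambda^2S+2\lambda y_1y_2=1$, and it meets $y_1=0$ at a point
$(0,y_*)$ where $u=-\lambda\neq v$. There it has a finite slope $\beta\neq0$,
and the most singular term of the principal part of $k$ along $\Sigma$ is
$C(y_2-y_*-\beta y_1)^{-b}$ with $C\ne0$.

Apply \eqref{eq:per} to a small loop around $\Sigma$ on the line
$y_1=\eta+m\zeta$, $y_2=y_*+\beta(\eta+\zeta)$, with $m$ generic, and let
$\eta\to0$. The right-hand side stays bounded, since the principal part of $V$
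along $\Sigma$ has holomorphic coefficients. The factor $\Psi$ has a non-zero
limit, since $Q/\mu$ is not constant on the geodesics through a point where
$u\neq v$. So $\oint\omega$ stays bounded.

On the other hand, the first term of \eqref{eq:omega} has the residue
\[
 2c_1C\beta^{1-b}(-1)^b\,b(b+1)\,\frac{m^{b-1}(1+m)}{(1-m)^{b+1}}\,
 \eta^{-b-2}+O(\eta^{-b-1}).
\]
If $\lambda\ne\pm1$, then $y_*\neq0$ and the second term has a bounded
residue. This is a contradiction. If $\lambda=\pm1$, then $\Sigma$ is a
diagonal $y_2=\pm y_1$, and the second term replaces $c_1m^{b-1}$ by
$c_1m^{b-1}-c_2m$ in the above formula. Hence $b=2$ and $c_1=c_2$.

So $\alpha$ is an odd Laurent polynomial plus $-2g_3\lambda/(\lambda^2-1)$,
and $g_3\neq0$ implies $c_1=c_2$.

\paragraph{Fourth Step: the poles $0$ and $\infty$.}
In Liouville coordinates $\Lambda$ is proportional to $u-v$. With
$c_\pm=(c_1\pm c_2)/2$ we have
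\[
 (u-v)V=\alpha(u)-\alpha(v)+\frac{4(u-v)}{(u+v)^2}
 \Big(c_+(1+uv)+c_-\sqrt{(1-u^2)(1-v^2)}\Big).
\]
Near the circle $x_3=0$, the coordinate $v$ is an even function of $t$ of
order two. The coefficient of $v$ in the last term is
\[
 4c_+(1-3u^{-2})-12c_-u^{-2}\sqrt{1-u^2},
\]
which is not constant. So $U_2$ is not constant, while $W_m$ does not depend
on $\xi$ for $m<0$ and $m=1$. If $\alpha$ has a pole of order $j\geq2$ at $0$,
then $b=2j$, and Lemma~\ref{lem:sep}.2 forces $j=3$.

The last term is preserved, up to signs, by $(u,v)\mapsto(1/u,1/v)$. So the
same argument applies on the absolute, where $v=\infty$. Up to a linear term,
which adds a constant to $V$, the function $\alpha$ is therefore given by
\eqref{eq:alpha}.

\paragraph{Fifth Step: if $g_1g_2\ne0$, then $c_1=c_2$.}
By the third step we may assume that $g_3=0$. Adding to $G$ a rational
function with a pole of order at most four on $x_3=0$, we replace $\omega$ by
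\[
 \omega=16g_1(c_1-c_2)S^{-3}\rmd Y_2
 =16g_1(c_1-c_2)\big(x_3^4\,\rmd x_2^2-x_2^2x_3^2\,\rmd x_3^2\big).
\]
The second step remains valid with this $G$.

Consider the wall $x_3=0$, with $b=\theta=6$. There $G$ has weight $2b$ and
$\omega$ is regular, so $\wt\cD D\le(N-3)b/2$. If $P_2\ne0$, then
$\wt D\ge(N-2)b/2$. By Lemma~\ref{lem:slow}, the leading part of $D$ lies in
$\C[E,H]$. Its degree is at most $N-2$, so it represents the restriction of
$P_2$ to the wall. Thus in all cases $P_2\in\C[Q,\mu]$.

Now take a loop around a point of the absolute. There $\oint V\rmd\tau$
commutes with $Q$, so $\oint\omega=0$ by \eqref{eq:per}. Modulo exact forms,
$\omega$ equals $-48g_1(c_1-c_2)\,x_2^2x_3^2\,\rmd x_3^2$. On the great circle
$x_3=\gamma\cos\tau$, $x_2=\gamma_1\cos\tau+\gamma_2\sin\tau$, the period of
$x_2^2x_3^2\,\rmd x_3^2$ is a non-zero multiple of $\gamma^4\gamma_1\gamma_2$.
Hence $c_1=c_2$.

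So $V$ is in family IV, and the theorem is proved. \qed

\appendix
\section{About the exactness of some Abelian integrals}

Here $\N$ contains $0$.

\begin{lemma}\label{lem:A1}
Consider the curve $\pi^2=2E-2ct^{-b}$, $t\ne0$, with $Ec\ne0$. The form
$t^m\rmd t/\pi$ is the differential of a regular function iff
$m+1\in b/2+b\N$ or $m+1\in-b-b\N$. In particular it is not exact in the
following cases:
\begin{itemize}
\item $-b\le m<0$;
\item $m=0$ and $b\ne2$;
\item $m=2$ and $b\neq2,6$;
\item $m$ odd and positive, and $b=2$.
\end{itemize}
Moreover, $\big(2E-(2-b)ct^{-b}\big)\rmd t/\pi$ is exact.
\end{lemma}

\begin{proof}
A primitive may be taken odd in $\pi$, so it is a combination of the functions
$t^{n+1}\pi$. We have
\[
 \rmd(t^{n+1}\pi)=\big[2(n+1)Et^n+(b-2n-2)ct^{n-b}\big]\rmd t/\pi .
\]
The case $n=0$ is the last statement. In general only indices
$n\equiv m \bmod b$ matter. The highest power of $t$ in the differential
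survives unless the largest index is $-1$. The lowest one survives unless the
least index is $b/2-1$. For the result to be a monomial, one of them must
disappear, and this gives the two progressions. Conversely, the same formula
constructs the primitives by induction.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $H_0=\frac12p^2+\frac12L^2\varrho^{-2}+c\varrho^{-\kappa}$, with $c\neq0$
and $\kappa\geq4$. Let $D$ be a polynomial in $p,L,\varrho^{\pm1}$ with
coefficients rational in $\rme^{\rmi\phi}$. If $\{D,H_0\}=0$, then
$D\in\C[H_0,L]$. Moreover, the equation
\[
 \{D,H_0\}=\Psi(H_0,L)\,\ell(\phi)\,\varrho^k,\qquad-\kappa<k\le-3,
\]
has no solution if $\Psi\ne0$ and $\ell$ is a non-constant trigonometric
polynomial.
\end{lemma}

\begin{proof}
Expand $D$ in a Laurent series in $\rme^{\rmi\phi}$. Each term has the form
$\rme^{\rmi m\phi}(\alpha+\beta p)$, where $\alpha,\beta$ are Laurent
polynomials in $\varrho$ over $\C[H_0,L]$. The equations decouple in $m$. For
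$m=0$, the homogeneous equation gives $\beta=0$ and $\alpha_\varrho=0$.

Let $m\ne0$. The part odd in $p$ gives
$\beta=\rmi\varrho^2\alpha_\varrho/(mL)$. The even part is then
$\rmi/(mL)$ times the image of $\alpha$ under
\[
 \varrho^n\longmapsto2n(n+1)H_0\varrho^n+(m^2-n^2)L^2\varrho^{n-2}
 +cn(\kappa-2n-2)\varrho^{n-\kappa}.
\]
If $\alpha$ contains a positive power of $\varrho$, so does its image. If it
contains a negative power, its image contains a power below $-\kappa$. If it
is a non-zero constant, its image is a non-zero multiple of $\varrho^{-2}$.
Hence the image is a multiple of $\varrho^k$ only when $\alpha=0$. Both
statements follow.
\end{proof}

\end{document}
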